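\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\act}{\bullet}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Lipschitz stability for the periodic Camassa--Holm equation]
{A short proof of Lipschitz stability for the periodic Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grunert, Holden, and Raynaud constructed a metric $d_\D$ in which
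conservative solutions of the periodic Camassa--Holm equation depend
Lipschitz continuously on data of bounded energy. We give a short,
self-contained proof of their theorem, for the same metric. Relabeling
is an isometry of the Lagrangian variables, so the infimum over finite
chains that defines $d_\D$ is simply the distance between two orbits.
We also compare $d_\D$ with the norms of $H^1_\per$ and $L^\infty_\per$.
\end{abstract}
\maketitle

\section{Introduction}

We consider the Camassa--Holm equation \cite{CH}
\begin{equation}\label{eq:CH}
  u_t-u_{xxt}+3uu_x-2u_xu_{xx}-uu_{xxx}=0
\end{equation}
with data of period one. An additional term $\kappa u_x$ can be removed
by passing to $u(t,x-\kappa t/2)+\kappa/2$. Our purpose is to give a
short and complete proof of the Lipschitz stability theorem of Grunert,
Holden, and Raynaud \cite[Theorem 5.9]{GHR}.

Smooth solutions conserve the energy $\int_0^1(u^2+u_x^2)\,dx$, but
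$u_x$ can blow up in finite time. When a peakon meets an antipeakon of
the same height, $u$ is identically zero for an instant and all the
energy sits at one point. A conservative solution releases this energy
immediately afterwards. Thus $u$ alone does not determine the future,
and the state space must be a set $\D$ of pairs $(u,\mu)$, where $\mu$
is the energy measure. Moreover, a slightly delayed copy of the solution
is far from it in $H^1$ at the moment of collision, so stability calls
for a different distance.

Conservative solutions were constructed by Bressan and Constantin
\cite{BC} and by Holden and Raynaud \cite{HR,HRper}, who turned
\eqref{eq:CH} into ordinary differential equations in Banach spaces.
Bressan and Fonte \cite{BF} obtained stability from a distance of
optimal transport type, and Bressan, Holden, and Raynaud \cite{BHR}
found a Riemannian distance for the Hunter--Saxton equation. The method
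of \cite{GHR} was carried over to the line in \cite{GHRline} and to the
periodic two-component system in \cite{GHR2}. Carrillo, Grunert, and
Holden \cite{CGH} built a different metric on the line from the
Wasserstein distance.

Let us recall how the metric of \cite{GHR} arises. A state in $\D$ is
represented by a triple $X=(y,U,\nu)$ of particle positions, velocities,
and energy densities. The triple is unique up to the action
$X\mapsto X\act f$ of a group $G$ of relabelings, which suggests
\begin{equation*}
  J(X,\tilde X)=\inf_{f,g\in G}\norm{X\act f-\tilde X\act g}
\end{equation*}
as a distance. In \cite{GHR,GHR2} it is stated that $J$ violates the
triangle inequality, and $J$ is replaced by the infimum of
$\sum_nJ(X_{n-1},X_n)$ over finite chains. This gives a distance $d$
and, if the chains are confined to normalized triples of energy at most
$M$, a further distance $d_M$. To see that $d_M$ does not degenerate,
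one estimates the relabelings $f$ and $g$ themselves
\cite[Lemma 4.6]{GHR}. To prove stability, one moves a chain with the
flow and normalizes each of its points again \cite[Theorem 4.9]{GHR}.

Our starting point is that $J$ does satisfy the triangle inequality.
Relabeling changes the norm of $X$, since $y$ is not periodic. But the
difference of two triples is periodic, and its norm does not change.
Hence $G$ acts by isometries, and
\begin{equation*}
  d=d_M=J,
\end{equation*}
see Proposition \ref{prop:J}. The distance $d_\D$ between two states is
therefore the infimum of $\norm{X-\tilde X}$ over all their
representatives. That it separates states can be read off in Eulerian
variables (Lemma \ref{lem:sep}), with no estimate on relabelings or on
normalized triples. Gronwall's inequality then gives the main result,
Theorem \ref{th:main}: the conservative flow $T_t$ is continuous on
$(\D,d_\D)$, and
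\begin{equation*}
  d_\D(T_t\omega,T_s\tilde\omega)\le
  e^{C_M\abs t}d_\D(\omega,\tilde\omega)+C_M\abs{t-s}
\end{equation*}
for states $\omega,\tilde\omega$ of energy at most $M$.

We use no earlier result on \eqref{eq:CH}. In particular, we include
short proofs of the two facts for which \cite{GHR} refers to \cite{HR}:
the invariance of the Lagrangian constraints (Theorem \ref{th:flow}) and
the correspondence between states and orbits (Proposition
\ref{prop:orbits}). Several ideas are borrowed. The Lagrangian system,
its equivariance, the convolution form of its nonlocal terms, and the
normalization of the labels come from \cite{HR,HRper}, and the norm is
that of \cite{GHR}. The introduction of \cite{GHRline} already notes
that the $W^{1,1}$ norm of $U$ is invariant under relabeling, and it
outlines the argument of Theorem \ref{th:stab}, before passing to
chains. The linear equation for $\sqrt{y_\xi}$ and the fact that its
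zeros are isolated in time were used by Lee \cite{Lee}, following
Lenells \cite{Len}. Quotients by isometric reparametrizations are a
standard tool in shape analysis, see, e.g., \cite{LRK}.

Two actions of $\R$ on the Euclidean plane illustrate the issue. For the
shears $(p,q)\mapsto(p+sq,q)$, the fixed points $(0,0)$ and $(1,0)$ are
at $J$-distance $1$, and both are at $J$-distance $\varepsilon$ from
$(0,\varepsilon)$. Here chains are needed, and they collapse distinct
orbits. The translations $(p,q)\mapsto(p+s,q)$ do not preserve the norm
either. They do preserve the norm of differences, and
$J=\abs{q-\tilde q}$ is a metric on the orbits. Periodic relabeling is
of the second kind.

\section{The flow in Lagrangian coordinates}

We write \eqref{eq:CH} in the form
\begin{equation}\label{eq:weak}
  u_t+uu_x+p_x=0,\qquad
  p(t,x)=\frac12\int_\R e^{-\abs{x-z}}\Big(u^2+\frac12u_x^2\Big)(t,z)\,dz,
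\end{equation}
so that $p-p_{xx}=u^2+\frac12u_x^2$. The Lagrangian unknowns are
functions of $t$ and a label $\xi$. For a smooth solution they are the
characteristics $y$, the velocity $U=u\circ y$, and the energy density
$\nu=((u^2+u_x^2)\circ y)\,y_\xi$.

Throughout, periodic means of period one, and norms of periodic
functions are taken over one period. The periodic, locally absolutely
continuous functions form a Banach algebra $W$ under
$\norm{v}_W=\norm{v}_{L^\infty}+\norm{v_\xi}_{L^1}$. Let
\begin{equation*}
  E=W\times W\times L^1_\per,\qquad \cE=(\id,0,0)+E,
\end{equation*}
and let $\norm{\cdot}$ be the sum of the three norms on $E$. The affine
space $\cE$ is complete for the distance $\norm{X-\tilde X}$. For
$X=(y,U,\nu)\in\cE$ put $m=U^2y_\xi+\nu$ and
\begin{equation}\label{eq:Ppm}
  P_+(\xi)=\frac14\int_{-\infty}^\xi e^{y(\eta)-y(\xi)}m(\eta)\,d\eta,\qquad
  P_-(\xi)=\frac14\int_\xi^\infty e^{y(\xi)-y(\eta)}m(\eta)\,d\eta.
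\end{equation}
The functions $P=P_++P_-$ and $Q=P_--P_+$ play the roles of $p\circ y$
and $p_x\circ y$. They satisfy
\begin{equation}\label{eq:PQ}
  P_\xi=Qy_\xi,\qquad Q_\xi=Py_\xi-\tfrac12m.
\end{equation}
The Lagrangian system of \cite{GHR} is
\begin{equation}\label{eq:ode}
  X_t=F(X),\qquad F(X)=\big(U,\,-Q,\,(U^3-2PU)_\xi\big).
\end{equation}

\begin{definition}
A triple $X=(y,U,\nu)\in\cE$ belongs to $\F$ if $y_\xi$, $U_\xi$, $\nu$
are essentially bounded and, for some $c>0$, almost everywhere
$y_\xi\ge0$, $\nu\ge0$, $y_\xi+\nu\ge c$, and
\begin{equation}\label{eq:con}
  y_\xi\nu=y_\xi^2U^2+U_\xi^2.
\end{equation}
Its energy is $h(X)=\int_0^1\nu\,d\xi$. We set
$\F^M=\{X\in\F\mid h(X)\le M\}$.
\end{definition}

With $w=\nu-U^2y_\xi$, the constraint \eqref{eq:con} reads
$y_\xi w=U_\xi^2$. Since $w=\nu$ where $y_\xi=0$, we have $w\ge0$ for
$X\in\F$. It follows that $X\in\cE$ lies in $\F$ if and only if
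\begin{equation}\label{eq:root}
  (y_\xi,U_\xi,w)=(a^2,ab,b^2)\quad\text{almost everywhere}
\end{equation}
for some bounded periodic Borel functions $a,b$ with $\inf(a^2+b^2)>0$.
Indeed, one takes $a=\sqrt{y_\xi}$ and $b=\pm\sqrt w$, and notes that
under \eqref{eq:root} the sum $y_\xi+\nu=(1+U^2)a^2+b^2$ is comparable
to $a^2+b^2$.

\begin{lemma}\label{lem:F}
The map $F\colon\cE\to E$ is Lipschitz on bounded sets. For each $M>0$
there is a constant $C_M$ such that
\begin{equation}\label{eq:F}
  \norm{F(X)}\le C_M,\qquad \norm{F(X)-F(\tilde X)}\le C_M\norm{X-\tilde X}
  \qquad\text{for }X,\tilde X\in\F^M.
\end{equation}
\end{lemma}

\begin{proof}
The operators $K_\pm g(\xi)=\int_0^\infty e^{-s}g(\xi\mp s)\,ds$ are
bounded from $L^1_\per$ to $W$, because
$\norm{K_\pm g}_{L^\infty}\le2\norm{g}_{L^1}$ and
$(K_\pm g)_\xi=\pm(g-K_\pm g)$. With $\zeta=y-\id$ we have
\begin{equation*}
  P_\pm=\tfrac14e^{\mp\zeta}K_\pm(e^{\pm\zeta}m).
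\end{equation*}
Thus $F$ is composed of continuous affine maps, the products
$W\times W\to W$ and $W\times L^1_\per\to L^1_\per$, and the exponential
of the Banach algebra $W$. Each of these is Lipschitz on bounded sets,
and hence so is $F$.

Let $X\in\F^M$. Since $y_\xi\ge0$ has integral one,
$\norm{\zeta_\xi}_{L^1}\le2$. From $U_\xi^2\le y_\xi\nu$ we get
$\norm{U_\xi}_{L^1}\le\sqrt M$, and from $U^2y_\xi\le\nu$ we get
$\min\abs U\le\sqrt M$. So $X^\circ=(y-y(0),U,\nu)$ lies in a bounded
set that depends only on $M$. As $F(X)=F(X^\circ)$ and
$\norm{X^\circ-\tilde X^\circ}\le2\norm{X-\tilde X}$, we obtain
\eqref{eq:F}.
\end{proof}

\begin{theorem}\label{th:flow}
For each $X\in\F$, the system \eqref{eq:ode} has a unique solution
$t\mapsto S_tX$ in $C^1(\R,\cE)$ with $S_0X=X$. The maps $S_t$ form a
group which preserves $\F$ and $h$, and
\begin{equation}\label{eq:gron}
  \norm{S_tX-S_s\tilde X}\le e^{C_M\abs t}\norm{X-\tilde X}+C_M\abs{t-s}
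  \qquad\text{for }X,\tilde X\in\F^M.
\end{equation}
Along each of these solutions, for almost every $t$ we have
$y_\xi(t,\cdot)>0$ almost everywhere.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:F} and Picard's theorem there is a unique maximal
solution $X(t)$, $t\in I$. Put $q=U^2-P$, a continuous function of
$(t,\xi)$. By \eqref{eq:PQ} and \eqref{eq:ode},
\begin{equation}\label{eq:lin}
  (y_\xi)_t=U_\xi,\qquad (U_\xi)_t=\tfrac12w+qy_\xi,\qquad w_t=2qU_\xi.
\end{equation}
Choose $a,b$ as in \eqref{eq:root} at $t=0$, and for each $\xi$ solve
the linear system
\begin{equation*}
  a_t=\tfrac12b,\qquad b_t=qa.
\end{equation*}
Then $(a^2,ab,b^2)$ also solves \eqref{eq:lin}. For given $q$ this is a
linear differential equation in $(L^1_\per)^3$, so by uniqueness
\eqref{eq:root} holds for all $t\in I$. Since
$\abs{(a^2+b^2)_t}\le(\frac12+\abs q)(a^2+b^2)$, at each time $a^2+b^2$
is bounded above and away from zero, uniformly in $\xi$. Hence
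$X(t)\in\F$.

The energy is constant, because $\nu_t$ is the derivative of a periodic
function. So if $X\in\F^M$, then $\norm{X_t}\le C_M$ on $I$. The
solution would thus have a limit at a finite endpoint of $I$ and could
be continued. Therefore $I=\R$. The group property follows from
uniqueness, and \eqref{eq:gron} follows from \eqref{eq:F} and Gronwall's
inequality.

Finally, $a_t=b/2\ne0$ wherever $a=0$. For each $\xi$ the zeros of
$a(\cdot,\xi)$ are therefore isolated, and Fubini's theorem gives the
last claim.
\end{proof}

\section{Relabeling as an isometry}

We shall often use the substitution rule
\begin{equation}\label{eq:sub}
  \int_\alpha^\beta(k\circ y)\,y_\xi\,d\xi=\int_{y(\alpha)}^{y(\beta)}k\,dx.
\end{equation}
It holds when $y$ is nondecreasing and Lipschitz and the Borel function
$k\colon\R\to\R$ is nonnegative or locally integrable. In particular, if
$u$ is locally absolutely continuous, then so is $u\circ y$, with
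derivative $(u_x\circ y)\,y_\xi$.

\begin{definition}
The group $G$ consists of the increasing bijections $f$ of $\R$ such
that $f-\id$ is periodic and both $f$ and $f^{-1}$ are Lipschitz. It
acts on $E$ and on $\cE$ by
\begin{equation*}
  (y,U,\nu)\act f=\big(y\circ f,\,U\circ f,\,(\nu\circ f)f_\xi\big).
\end{equation*}
\end{definition}

\begin{lemma}\label{lem:iso}
The action of $G$ preserves $\F$ and $h$. For $X,\tilde X\in\F$ and
$f\in G$,
\begin{equation*}
  \norm{X\act f-\tilde X\act f}=\norm{X-\tilde X}
  \qquad\text{and}\qquad S_t(X\act f)=(S_tX)\act f.
\end{equation*}
\end{lemma}

\begin{proof}
For periodic $v$ and $k$ we have
$\norm{v\circ f}_{L^\infty}=\norm{v}_{L^\infty}$ and, by \eqref{eq:sub},
$\norm{(k\circ f)f_\xi}_{L^1}=\norm{k}_{L^1}$. So $f$ acts on $E$ as a
linear isometry. The first identity follows, since $X-\tilde X\in E$ and
$X\act f-\tilde X\act f=(X-\tilde X)\act f$.

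Each of $y_\xi,U_\xi,\nu$ is composed with $f$ and multiplied by
$f_\xi$, which is bounded above and away from zero. Hence $\F$ and $h$
are preserved. A substitution in \eqref{eq:Ppm} shows that $P_\pm$
becomes $P_\pm\circ f$, so that $F(X\act f)=F(X)\act f$. Thus
$(S_tX)\act f$ solves \eqref{eq:ode}, and uniqueness gives the second
identity.
\end{proof}

\section{Lipschitz metric for the flow $S_t$}

The following definitions are those of \cite{GHR}. The set $\cH$ and the
chains are needed only to state the theorem in its original form.

\begin{definition}
For $X,\tilde X\in\F$ let
\begin{equation*}
  J(X,\tilde X)=\inf_{f,g\in G}\norm{X\act f-\tilde X\act g},\qquad
  d(X,\tilde X)=\inf\sum_{n=1}^NJ(X_{n-1},X_n),
\end{equation*}
where the second infimum runs over the finite chains
$X=X_0,\dots,X_N=\tilde X$ in $\F$. Let
\begin{equation*}
  \cH=\Big\{X\in\F\ \Big|\ y_\xi+\nu=1+h(X),\ \int_0^1y\,d\xi=0\Big\}.
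\end{equation*}
On $\cH\cap\F^M$ define $d_M$ in the same way as $d$, using only chains
in $\cH\cap\F^M$.
\end{definition}

\begin{proposition}\label{prop:J}
The function $J$ satisfies the triangle inequality. Consequently $d=J$
on $\F$, and $d_M=J$ on $\cH\cap\F^M$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:iso},
$\norm{X\act f-Y\act g}=\norm{X\act(f\circ g^{-1})-Y}$. So either of the
two relabelings in the definition of $J$ may be taken to be the
identity. For $X,Y,Z\in\F$ and $f,g\in G$ we have
\begin{equation*}
  J(X,Z)\le\norm{X\act f-Z\act g}\le\norm{X\act f-Y}+\norm{Y-Z\act g},
\end{equation*}
and the infimum over $f$ and $g$ gives $J(X,Z)\le J(X,Y)+J(Y,Z)$. Hence
no chain does better than the chain with a single link.
\end{proof}

\begin{theorem}\label{th:stab}
For $X,\tilde X\in\F^M$ and $s,t\in\R$,
\begin{equation*}
  J(S_tX,S_s\tilde X)\le e^{C_M\abs t}J(X,\tilde X)+C_M\abs{t-s}.
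\end{equation*}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:iso}, the left-hand side is at most
$\norm{S_t(X\act f)-S_s(\tilde X\act g)}$, where $X\act f$ and
$\tilde X\act g$ lie in $\F^M$. Apply \eqref{eq:gron} and take the
infimum over $f,g\in G$.
\end{proof}

\section{Return to Eulerian coordinates}

\begin{definition}
A pair $\omega=(u,\mu)$ belongs to $\D$ if $u\in H^1_\per$ and $\mu$ is
a periodic nonnegative Radon measure on $\R$ with absolutely continuous
part $\mu_\ac=(u^2+u_x^2)\,dx$. It belongs to $\D^M$ if, in addition,
$\mu([0,1))\le M$.
\end{definition}

Both directions of the correspondence between $\D$ and $\F$ rest on one
fact about push-forward measures.

\begin{lemma}\label{lem:push}
Let $y$ be nondecreasing and Lipschitz, with $y-\id$ periodic, and let
$R$ be the Borel set where $y$ has a positive derivative. Let
$g\in L^1_\per$. A Borel function $k$ is a density of the absolutely
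continuous part of $y_\#(g\,d\xi)$ if and only if $g=(k\circ y)\,y_\xi$
almost everywhere on $R$.
\end{lemma}

\begin{proof}
Consider the increasing function
\begin{equation}\label{eq:sigma}
  \sigma(x)=\min\{\xi\mid y(\xi)=x\}.
\end{equation}
A point $\xi\in R$ is the only preimage of $y(\xi)$. Hence
$\sigma\circ y=\id$ on $R$, the set $A=y(R)=\sigma^{-1}(R)$ is Borel,
and $y^{-1}(A)=R$. By \eqref{eq:sub}, a Borel set $N$ is null if and
only if $R\cap y^{-1}(N)$ is null. In particular, $\R\setminus A$ is
null.

Take $g$ Borel, and put $k_0=(g/y_\xi)\circ\sigma$ on $A$ and $k_0=0$
elsewhere. Then $y_\#(1_Rg\,d\xi)=k_0\,dx$ by \eqref{eq:sub}, while
$y_\#(1_{\R\setminus R}\,g\,d\xi)$ is carried by $\R\setminus A$. So
$k_0$ is the density in question. Finally, $k=k_0$ almost everywhere if
and only if $k\circ y=g/y_\xi$ almost everywhere on $R$.
\end{proof}

\begin{proposition}\label{prop:orbits}
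The relations
\begin{equation*}
  u\circ y=U,\qquad \mu=y_\#(\nu\,d\xi)
\end{equation*}
define a map $\cM\colon\F\to\D$, $X\mapsto(u,\mu)$, and
$\mu([0,1))=h(X)$. For every $\omega\in\D$ the set $\cM^{-1}(\omega)$ is
a single orbit of $G$. It contains exactly one point $L\omega$ of $\cH$.
\end{proposition}

\begin{proof}
Suppose first that $y$ is as in Lemma \ref{lem:push}, that $U=u\circ y$
with $u$ locally absolutely continuous, and that $\mu=y_\#(\nu\,d\xi)$.
Both sides of \eqref{eq:con} vanish almost everywhere off $R$, and on
$R$ the equation says that $\nu=((u^2+u_x^2)\circ y)\,y_\xi$. By the
lemma,
\begin{equation}\label{eq:equiv}
  \text{\eqref{eq:con} holds}\quad\Longleftrightarrow\quad
  \mu_\ac=(u^2+u_x^2)\,dx.
\end{equation}

Now let $X\in\F$. By \eqref{eq:con}, $U_\xi=0$ almost everywhere off
$R$. So the lemma with $g=U_\xi$ gives a locally integrable $k$ with
$U_\xi=(k\circ y)\,y_\xi$ almost everywhere. Hence $U=u\circ y$ for a
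primitive $u$ of $k$. Since $y$ is onto and $y(\xi+1)=y(\xi)+1$, the
function $u$ is unique, $u$ and $\mu$ are periodic, and
$\mu([0,1))=h(X)$. By \eqref{eq:equiv}, $u\in H^1_\per$ and
$(u,\mu)\in\D$. The rule \eqref{eq:sub} shows that
$\cM(X\act f)=\cM(X)$.

Conversely, let $\omega=(u,\mu)\in\D$. Put $h=\mu([0,1))$ and
$\lambda=(dx+\mu)/(1+h)$. We claim that there is a function $y$ as in
Lemma \ref{lem:push} with
\begin{equation}\label{eq:quant}
  y_\#(d\xi)=\lambda,
\end{equation}
and that it is unique up to a translation of $\xi$. Such a $y$ and the
function $\sigma$ of \eqref{eq:sigma} determine each other through
\begin{equation}\label{eq:galois}
  y(\xi)\ge x\quad\Longleftrightarrow\quad\xi\ge\sigma(x).
\end{equation}
Thus \eqref{eq:quant} means that $\sigma(x')-\sigma(x)=\lambda([x,x'))$
for $x<x'$. This fixes $\sigma$ up to an additive constant, which proves
uniqueness. A function $\sigma$ with these increments is left
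continuous, $\sigma-\id$ is periodic, and
$\sigma(x')-\sigma(x)\ge(x'-x)/(1+h)$. So
$y(\xi)=\max\{x\mid\sigma(x)\le\xi\}$ satisfies \eqref{eq:galois}, it is
nondecreasing and $(1+h)$-Lipschitz, and $y-\id$ is periodic. This
proves the claim.

Set $U=u\circ y$ and $\nu=1+h-y_\xi\ge0$. As $y_\#(y_\xi\,d\xi)=dx$, we
have $y_\#(\nu\,d\xi)=\mu$. So \eqref{eq:con} holds by \eqref{eq:equiv},
and it shows that $U_\xi$ is bounded. Hence $X=(y,U,\nu)$ lies in
$\cM^{-1}(\omega)$.

Let $\tilde X$ be any point of $\cM^{-1}(\omega)$. The function
$f(\xi)=(\tilde y(\xi)+\int_0^\xi\tilde\nu\,d\eta)/(1+h)$ belongs to
$G$, and $\bar X=\tilde X\act f^{-1}$ satisfies
$\bar y_\xi+\bar\nu=1+h$. For any $\bar X\in\cM^{-1}(\omega)$ with this
property, $\bar y$ satisfies \eqref{eq:quant}, so
$\bar X=X(\cdot+c)$ for some $c\in\R$. Thus $\tilde X$ is in the orbit
of $X$. Finally, $\int_0^1y(\xi+c)\,d\xi=c+\int_0^1y\,d\xi$ vanishes for
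exactly one $c$.
\end{proof}

\begin{definition}[{\cite{GHR}}]
Let $T_t=\cM S_tL\colon\D\to\D$, and set
\begin{equation*}
  d_\D(\omega,\tilde\omega)=d(L\omega,L\tilde\omega)\ \text{ on }\D,\qquad
  d_{\D^M}(\omega,\tilde\omega)=d_M(L\omega,L\tilde\omega)\ \text{ on }\D^M.
\end{equation*}
\end{definition}

The choice of $L$ plays no role. By Lemma \ref{lem:iso} and Propositions
\ref{prop:J} and \ref{prop:orbits},
\begin{equation}\label{eq:quot}
  T_t\cM=\cM S_t,\qquad d_\D(\cM X,\cM\tilde X)=J(X,\tilde X)
  \quad\text{for all }X,\tilde X\in\F.
\end{equation}
Moreover, $d_{\D^M}$ is the restriction of $d_\D$ to $\D^M$, and
\begin{equation}\label{eq:dD}
  d_\D(\omega,\tilde\omega)=
  \inf\big\{\norm{X-\tilde X}\ \big|\ \cM X=\omega,\ \cM\tilde X=\tilde\omega\big\}.
\end{equation}
Before turning to stability, we check that $T_t$ solves the equation.

\begin{theorem}
Let $(u,\mu)(t)=T_t\omega$ with $\omega\in\D$. Then $u$ is continuous,
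belongs to $L^\infty(\R,H^1_\per)$, and solves \eqref{eq:weak} in the
sense that
\begin{equation*}
  \int_0^\infty\!\!\int_\R\big((uu_x+p_x)\phi-u\phi_t\big)\,dx\,dt
  =\int_\R u(0,x)\phi(0,x)\,dx\qquad\text{for }\phi\in C_c^\infty(\R^2).
\end{equation*}
The energy $\mu(t)([0,1))$ is constant, and $\mu(t)=(u^2+u_x^2)\,dx$ for
almost every $t$.
\end{theorem}

\begin{proof}
Let $(y,U,\nu)(t)=S_tL\omega$. The map $(t,\xi)\mapsto(t,y(t,\xi))$ is a
continuous proper surjection, so $u$ inherits continuity from $U$. The
energy is constant by Theorem \ref{th:flow}, and it bounds
$\norm{u(t)}_{H^1}^2$. For almost every $t$ we have $y_\xi>0$ almost
everywhere, and then $\nu=((u^2+u_x^2)\circ y)\,y_\xi$. At these times
\eqref{eq:sub} gives $\mu=(u^2+u_x^2)\,dx$ and $Q=p_x\circ y$.

The integral $\int u\phi\,dx=\int U\phi(t,y)\,y_\xi\,d\xi$ is a $C^1$
function of $t$. With $\phi$ and its derivatives evaluated at $(t,y)$,
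its derivative is
\begin{equation*}
  \int_\R\big((U\phi_t-Q\phi+U^2\phi_x)y_\xi+UU_\xi\phi\big)\,d\xi
  =\int_\R\big((U\phi_t-Q\phi)y_\xi-UU_\xi\phi\big)\,d\xi,
\end{equation*}
where we integrated by parts. For almost every $t$ this equals
$\int(u\phi_t-(uu_x+p_x)\phi)\,dx$. It remains to integrate over $t>0$.
\end{proof}

The next lemma shows that $d_\D$ separates states.

\begin{lemma}\label{lem:sep}
Let $\omega=(u,\mu)$ and $\tilde\omega=(\tilde u,\tilde\mu)$ lie in
$\D^M$, and let $\delta=d_\D(\omega,\tilde\omega)$. For every periodic
$\phi\in C^1(\R)$,
\begin{equation*}
  \norm{u-\tilde u}_{L^\infty}\le\delta+\sqrt{M\delta},\qquad
  \Big|\int_{[0,1)}\phi\,d(\mu-\tilde\mu)\Big|
  \le\big(\norm{\phi}_{L^\infty}+M\norm{\phi'}_{L^\infty}\big)\delta.
\end{equation*}
\end{lemma}

\begin{proof}
If $\cM X=\omega$ and $\cM\tilde X=\tilde\omega$, then
\begin{align*}
  (u-\tilde u)\circ y&=(U-\tilde U)+(\tilde u\circ\tilde y-\tilde u\circ y),\\
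  \int_{[0,1)}\phi\,d(\mu-\tilde\mu)&=\int_0^1\big((\phi\circ y)(\nu-\tilde\nu)
  +(\phi\circ y-\phi\circ\tilde y)\tilde\nu\big)\,d\xi.
\end{align*}
The map $y$ is onto, and
$\abs{\tilde u(x)-\tilde u(x')}\le\sqrt{M\abs{x-x'}}$ by the
Cauchy--Schwarz inequality and periodicity. So both bounds hold with
$\norm{X-\tilde X}$ in place of $\delta$. Now use \eqref{eq:dD}.
\end{proof}

We arrive at the main theorem.

\begin{theorem}\label{th:main}
The function $d_\D$ is a metric on $\D$, and $d_{\D^M}$ is its
restriction to $\D^M$. The maps $T_t$ form a group which preserves each
$\D^M$, and $(t,\omega)\mapsto T_t\omega$ is continuous on $\R\times\D$
with respect to $d_\D$. For $\omega,\tilde\omega\in\D^M$ and
$s,t\in\R$,
\begin{equation}\label{eq:main}
  d_\D(T_t\omega,T_s\tilde\omega)\le
  e^{C_M\abs t}d_\D(\omega,\tilde\omega)+C_M\abs{t-s},
\end{equation}
where $C_M$ depends only on $M$. In particular, for $t\in[0,T]$,
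\begin{equation*}
  d_{\D^M}(T_t\omega,T_t\tilde\omega)\le e^{C_MT}\,d_{\D^M}(\omega,\tilde\omega).
\end{equation*}
\end{theorem}

\begin{proof}
The function $d_\D$ is finite and symmetric, and it vanishes on the
diagonal. Proposition \ref{prop:J} gives the triangle inequality and the
claim about $d_{\D^M}$. Any two states lie in a common $\D^M$, so
$d_\D$ separates them by Lemma \ref{lem:sep}.

Since $\cM$ is onto and preserves the energy, \eqref{eq:quot} carries
the group property and the conservation of energy from $S_t$ to $T_t$.
It also turns Theorem \ref{th:stab} into \eqref{eq:main}. By Lemma
\ref{lem:sep} with $\phi=1$, the energy is $1$-Lipschitz on $\D$. A
convergent sequence in $\D$ therefore lies in a single $\D^M$, and
continuity follows from \eqref{eq:main}.
\end{proof}

\section{Comparison with the usual topologies}

This section is not needed for Theorem \ref{th:main}. It shows that
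\eqref{eq:dD} also yields the two comparison results of
\cite[Section 6]{GHR}, the first of them with a Lipschitz bound.

\begin{proposition}
Let $u,\tilde u\in H^1_\per$, and put $\rho=u^2+u_x^2$ and
$\tilde\rho=\tilde u^2+\tilde u_x^2$. Then
\begin{equation*}
  d_\D\big((u,\rho\,dx),(\tilde u,\tilde\rho\,dx)\big)
  \le\norm{u-\tilde u}_W+\norm{\rho-\tilde\rho}_{L^1}.
\end{equation*}
Hence $u\mapsto(u,\rho\,dx)$ is Lipschitz on bounded subsets of
$H^1_\per$.
\end{proposition}

\begin{proof}
The right-hand side is the distance in $\cE$ between $(\id,u,\rho)$ and
$(\id,\tilde u,\tilde\rho)$. By \eqref{eq:dD}, it suffices to show that
$(\id,u,\rho)$ is in the closure of $\cM^{-1}(u,\rho\,dx)$.

Let $h=\norm{\rho}_{L^1}$ and $\varepsilon>0$. Let $y^\varepsilon$ be
the inverse of
$x\mapsto(1+\varepsilon h)^{-1}\int_0^x(1+\varepsilon\rho)\,dz$, which
is Lipschitz, and put
$\nu^\varepsilon=(\rho\circ y^\varepsilon)\,y^\varepsilon_\xi$. Then
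$y^\varepsilon_\xi+\varepsilon\nu^\varepsilon=1+\varepsilon h$. It
follows that
$X^\varepsilon=(y^\varepsilon,u\circ y^\varepsilon,\nu^\varepsilon)$ is
in $\F$, with $\cM X^\varepsilon=(u,\rho\,dx)$, and that
$\norm{y^\varepsilon_\xi-1}_{L^1}\le2\varepsilon h$. As
$y^\varepsilon(0)=0$, we get $\norm{y^\varepsilon-\id}_W\to0$ when
$\varepsilon\to0$. The linear isometries
$k\mapsto(k\circ y^\varepsilon)\,y^\varepsilon_\xi$ of $L^1_\per$
therefore converge to the identity on continuous functions, and by
density on all of $L^1_\per$. Taking $k=u_x$ and $k=\rho$, and using the
uniform continuity of $u$, we find $X^\varepsilon\to(\id,u,\rho)$.
\end{proof}

\begin{proposition}
If $(u_n,\mu_n)\to(u,\mu)$ with respect to $d_\D$, then $u_n\to u$
uniformly and $\mu_n\overset{\ast}{\rightharpoonup}\mu$.
\end{proposition}

\begin{proof}
The sequence and its limit lie in a single $\D^M$. Apply Lemma
\ref{lem:sep} and the density of $C^1$ functions among the continuous
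periodic functions.
\end{proof}

\end{document}
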